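\documentclass[11pt,onecolumn]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2.8cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\newcommand{\denselist}{\itemsep 0pt\parsep=1pt\partopsep 0pt}
\newcommand{\TC}{\mathit{totalC}}
\newcommand{\BC}{\mathit{baseC}}
\newcommand{\LCA}{\mathrm{LCA}}
\newcommand{\Build}{\textsf{BuildPerfectTree}}
\newcommand{\Bipart}{\textsf{validBipartition}}

\title{A Simple Algorithm for Graphs with Perfect HC-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hierarchical clustering (HC) organizes data points as the leaves of a rooted tree. A similarity graph has \emph{perfect HC-structure} if a single binary tree merges, in every triplet of points, a most similar pair first. Wang and Wang introduced this notion in their study of Dasgupta's cost function. They proved that one can recognize such graphs, and compute an optimal tree for them, in $O(n^4\log n)$ time.

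We give a short, self-contained proof of their theorem. We observe that one triplet, chosen so that its largest weight is as small as possible, determines a list of $O(n)$ cuts that contains a valid top-level split whenever one exists. Testing these cuts by brute force gives an $O(n^4)$-time algorithm. Elementary bookkeeping further reduces the time to $O(n^3)$.
\end{abstract}

\section{Introduction}

Hierarchical clustering describes a data set at all scales by means of a rooted tree, called a \emph{HC-tree}, whose leaves are the data points. Dasgupta \cite{Das16} turned the choice of this tree into an optimization problem on a similarity graph, and showed that the problem is NP-hard. It is thus natural to look for inputs on which it can be solved exactly. One such family is given by the ground-truth inputs of Cohen-Addad et al.\ \cite{CKMM19}, which are generated from ultrametrics.

Wang and Wang \cite{WW18} found a larger family. They wrote Dasgupta's cost, up to an additive constant, as a sum over triplets of points, and obtained a lower bound by minimizing each term separately. A graph has \emph{perfect HC-structure} if some tree attains this bound. Their main algorithmic result (Theorem~6 in the arXiv version of \cite{WW18}) is that in $O(n^4\log n)$ time one can decide whether an $n$-vertex graph has perfect HC-structure and, if so, compute an optimal tree.

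The difficulty lies in finding a valid split at the root when weights may be tied. The proof in \cite{WW18} first computes a minimal valid partition with the algorithm of Aho et al.\ \cite{ASSU81}. It then merges the parts into two sides in one of two ways, according to whether four parts contain a configuration called a \emph{claw}. To reach the stated time bound, it also needs a labeling scheme, with its own case analysis, for detecting claws.

\paragraph{Our work.}
We find the split directly from the weights, with no preliminary partition, no classification of triplets and no claws. Take a triplet $\Delta$ whose largest weight $s$ is as small as possible. Call an edge \emph{light} if its weight is below $s$, and \emph{heavy} if it is above $s$.
\begin{itemize}\denselist
\item[(i)] Every valid split cuts all light edges. If it cuts no heavy edge, then a $2$-coloring finds a valid split. If it cuts a heavy edge, then one of its sides is a connected component of one of three explicit graphs, one for each vertex of $\Delta$ (Lemmas~\ref{lem:structure} and~\ref{lem:color}).
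\item[(ii)] This leaves $O(n)$ candidates. Checking each against the definition proves the theorem of \cite{WW18}, with running time $O(n^4)$ (Theorem~\ref{thm:main}). The proof uses no outside result.
\item[(iii)] The same algorithm can be implemented in $O(n^3)$ time (Proposition~\ref{prop:cubic}). This refinement is not needed for (ii).
\end{itemize}

\paragraph{More on related work.}
The closest work is \cite{WW18}, and we know of no other proof of its theorem. From it we keep the top-down recursion, the notion of a valid bi-partition, and the elementary facts that justify the recursion, which we reprove as Observation~\ref{obs:basic}. That paper also tests a linear number of cuts and speaks of light and heavy edges, with a threshold taken from a claw, and it uses a $2$-coloring when there is no claw. Our coloring is the standard test for balance of a signed graph, which goes back to Harary \cite{Har53}. What is new here is the choice of $\Delta$ and Lemma~\ref{lem:structure}.

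If every point of a cluster must be \emph{strictly} more similar to the points inside than to those outside, one obtains the Apresjan clusters \cite{BB01}, also studied under the name of strict separation \cite{BBV08}. These form a hierarchy and can be recovered by linkage methods; see \cite{BBV08,DGKT25}. With ties allowed, clusters may overlap and linkage methods can fail \cite{WW18}.

\section{Perfect HC-structure and Properties}
\label{sec:setup}

We recall the definitions of \cite{WW18} in Section~\ref{subsec:setup}, and restate them in terms of cuts in Section~\ref{subsec:properties}.

\subsection{Problem setup and the ratio-cost function}
\label{subsec:setup}

A \emph{similarity graph} $G$ consists of a set $V$ of $n$ vertices and weights $w_{ij}=w_{ji}\ge 0$ for distinct $i,j\in V$. We regard every pair as an edge, possibly of weight $0$. Our algorithm only compares weights, and a comparison takes unit time.

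A \emph{HC-tree on} $S\subseteq V$ is a rooted tree with leaf set $S$. A \emph{triplet} is a set of three vertices. The \emph{relation $\{i,j|k\}$ holds} in a tree if $k$ is not a descendant of the lowest common ancestor $\LCA(i,j)$. At most one of the three relations on a triplet holds, and in a binary tree exactly one does.

\begin{definition}[Ratio-cost \cite{WW18}]
In a HC-tree $T$ on $V$, a triplet $\{i,j,k\}$ costs $w_{ik}+w_{jk}$ if $\{i,j|k\}$ holds, and it costs the sum of its three weights if none of its relations holds. The \emph{total-cost} $\TC_G(T)$ is the sum of these costs. The \emph{base-cost} $\BC(G)$ is the sum, over all triplets, of the two smallest weights of the triplet. The \emph{ratio-cost} is
\[
\rho_G(T)=\TC_G(T)/\BC(G),
\]
where $0/0=1$ and $x/0=\infty$ for $x>0$. A tree minimizing $\rho_G$ is \emph{optimal}. The graph $G$ has \emph{perfect HC-structure} if the minimum is $1$, that is, if $\TC_G(T)=\BC(G)$ for some $T$.
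\end{definition}

The weight $w_{ij}$ is charged once for each leaf $k\neq i,j$ below $\LCA(i,j)$. Hence $\TC_G(T)$ is Dasgupta's cost of $T$ minus twice the total edge weight, and the two have the same minimizers.

\subsection{Some properties}
\label{subsec:properties}

A \emph{bi-partition} $(A,B)$ of $S$ divides $S$ into two non-empty \emph{sides}. It \emph{cuts} the edges that join the two sides.

\begin{definition}[Consistent tree, valid bi-partition]
A HC-tree is \emph{consistent} if it is binary and $w_{ij}\ge\max\{w_{ik},w_{jk}\}$ whenever $\{i,j|k\}$ holds. A bi-partition is \emph{valid} if $w_{ij}\ge\max\{w_{ik},w_{jk}\}$ whenever $i\ne j$ lie on one side and $k$ lies on the other.
\end{definition}

\begin{obs}\label{obs:basic}
(i) $G$ has perfect HC-structure if and only if there is a consistent tree on $V$, and every such tree is optimal.\\
(ii) A binary tree whose root has subtrees on $A$ and $B$ is consistent if and only if both subtrees are consistent and $(A,B)$ is valid.\\
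(iii) If there is a consistent tree on $S$, then there is one on every non-empty subset of $S$.
\end{obs}

\begin{proof}
(i) A triplet costs at least its two smallest weights, so $\TC_G(T)\ge\BC(G)$. For binary $T$, equality says that each triplet omits a largest weight from its cost, which is consistency. Refining an arbitrary tree to a binary one preserves all relations that hold, and so does not increase the cost.

(ii) A triplet either lies in one subtree, or has two vertices $i,j$ on one side and a vertex $k$ on the other. In the latter case $\{i,j|k\}$ holds.

(iii) Restricting a tree to a subset of its leaves, and suppressing nodes with one child, preserves the relations among those leaves.
\end{proof}

\section{Algorithms}
\label{sec:algorithms}

As in \cite{WW18}, the tree is built from the top down. The procedure \Bipart($S$), given below, returns a valid bi-partition of $S$ if there is one, and \textsf{fail} otherwise.

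\begin{description}\denselist
\item[\Build($S$)] ~
\begin{itemize}\denselist
\item[] If $|S|\le 2$, return the only binary HC-tree on $S$.
\item[] Set $(A,B)=\Bipart(S)$. If this fails, stop the whole algorithm and report \textsf{fail}.
\item[] Return the tree whose root has the subtrees \Build($A$) and \Build($B$).
\end{itemize}
\end{description}

\subsection{The structure of valid bi-partitions}

Fix $S\subseteq V$ with $m=|S|\ge3$. Choose a triplet $\Delta\subseteq S$ whose largest weight is as small as possible, and let $s$ be that weight. An edge within $S$ is \emph{light} if its weight is less than $s$, and \emph{heavy} if its weight is greater than $s$. Edges of weight exactly $s$ are neither. Let $H$ be the graph on $S$ formed by the heavy edges. For $a\in\Delta$, let $H_a$ be obtained from $H$ by deleting $a$ and all its neighbors in $H$.

\begin{lemma}\label{lem:structure}
Let $(A,B)$ be a valid bi-partition of $S$. Then:\\
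(i) it cuts every light edge;\\
(ii) if it cuts a heavy edge, then one of its sides is a connected component of $H_a$ for some $a\in\Delta$.
\end{lemma}

\begin{proof}
(i) Let $i\ne j$ lie on one side, and take any $k$ on the other. By validity, $w_{ij}$ is the largest weight of the triplet $\{i,j,k\}$. Hence $w_{ij}\ge s$ by the choice of $\Delta$.

(ii) Two vertices $a,b$ of $\Delta$ lie on the same side, say $A$. For every $z\in B$, validity gives $w_{az}\le w_{ab}\le s$. So all of $B$ survives in $H_a$.

Now consider any heavy edge $(x,y)$ with $x\in A$ and $y\in B$; by assumption there is at least one. By validity, every edge from $x$ or $y$ to another vertex of its own side has weight at least $w_{xy}$, and so is heavy. Applied to $y$, this shows that $B$ is connected in $H_a$. Applied to $x$, it shows that $x$ is $a$ or a neighbor of $a$ in $H$, so $x$ was deleted. Thus no edge of $H_a$ leaves $B$, and $B$ is a component of $H_a$.
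\end{proof}

\subsection{Computing a valid bi-partition}

The procedure tries one candidate for the case where no heavy edge is cut, and all the candidates offered by Lemma~\ref{lem:structure}(ii).

\begin{description}\denselist
\item[Procedure \Bipart($S$)] ~
\item[\textsf{(Step-1):}] Find $\Delta$ and $s$. Take a rooted spanning tree of each connected component of the graph on $S$ formed by the light and heavy edges together. Color the first root red and all other roots blue. Give each child the color of its parent if their edge is heavy, and the opposite color if it is light. If both colors occur, the two color classes form a candidate.
\item[\textsf{(Step-2):}] For each $a\in\Delta$ and each component $B$ of $H_a$, add the candidate $(S\setminus B,B)$.
\item[\textsf{(Step-3):}] Test the candidates. Return a valid one, or \textsf{fail} if none is valid.
\end{description}

\begin{lemma}\label{lem:color}
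If some bi-partition $(A,B)$ of $S$ cuts every light edge and no heavy edge, then \textsf{(Step-1)} produces a valid bi-partition.
\end{lemma}

\begin{proof}
On each spanning tree, the coloring agrees with $(A,B)$ up to exchanging the sides. Every light or heavy edge has both ends in the same tree, so the coloring also cuts every light edge and no heavy edge. Both colors occur: if there is one tree, because $A$ and $B$ are non-empty, and otherwise by the colors of the roots. Finally, if $i\ne j$ have one color and $k$ has the other, then $w_{ij}\ge s\ge\max\{w_{ik},w_{jk}\}$.
\end{proof}

\paragraph{Examples.}
Both kinds of candidates are needed, even for weights in $\{0,1\}$. For the unit-weight path $1,2,3,4$ we have $s=1$, and there are no heavy edges. Here \textsf{(Step-1)} finds $(\{1,2\},\{3,4\})$, whereas \textsf{(Step-2)} offers only single vertices, none of which can be split off. For the unit-weight star with three leaves we have $s=0$, and \textsf{(Step-1)} colors every vertex red. Here \textsf{(Step-2)} splits off a leaf.

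\medskip
We can now prove the theorem of \cite{WW18}, with a slightly better time bound.

\begin{theorem}\label{thm:main}
For any similarity graph $G$ on $n$ vertices, \Build($V$) runs in $O(n^4)$ time. It returns a HC-tree on $V$ if and only if $G$ has perfect HC-structure, and in that case the returned tree is optimal.
\end{theorem}

\begin{proof}
\emph{Correctness.} Suppose that $S$ has a valid bi-partition. If it cuts a heavy edge, then it is a candidate by Lemma~\ref{lem:structure}(ii). If not, then \textsf{(Step-1)} gives a valid candidate by Lemma~\ref{lem:structure}(i) and Lemma~\ref{lem:color}. So \Bipart($S$) returns a valid bi-partition whenever one exists.

By Observation~\ref{obs:basic}(ii) and induction, a returned tree is consistent. By Observation~\ref{obs:basic}(i), it is then optimal and $G$ has perfect HC-structure. Conversely, suppose that $G$ has perfect HC-structure. By Observation~\ref{obs:basic}(i) and (iii), every $S\subseteq V$ with $|S|\ge3$ has a consistent tree, and by (ii) the split at its root is valid. So no call fails.

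\emph{Time complexity.} We find $\Delta$ by inspecting all triplets, in $O(m^3)$ time. Four graph searches list the candidates in $O(m^2)$ time, and there are at most $3m+1$ candidates. A candidate is valid exactly when, for every vertex $i$, the smallest weight from $i$ to the rest of its own side (taken to be $\infty$ if $i$ is alone) is at least the largest weight from $i$ to the other side. This takes $O(m^2)$ time to test. Hence a call to \Bipart{} takes $O(m^3)$ time. At most $n-1$ calls succeed and at most one fails, so the total is $O(n^4)$.
\end{proof}

The proof above uses brute force both to find $\Delta$ and to test candidates. Appendix~\ref{app:cubic} speeds up these two operations and obtains the following.

\begin{proposition}\label{prop:cubic}
\Build($V$) can be implemented to run in $O(n^3)$ time.
\end{proposition}

\begin{thebibliography}{9}

\bibitem{ASSU81}
A.~V. Aho, Y.~Sagiv, T.~G. Szymanski, and J.~D. Ullman.
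Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions.
\emph{SIAM J. Comput.}, 10(3):405--421, 1981.

\bibitem{BBV08}
M.-F. Balcan, A.~Blum, and S.~Vempala.
A discriminative framework for clustering via similarity functions.
In \emph{Proc. 40th ACM STOC}, 2008.

\bibitem{BB01}
D.~Bryant and V.~Berry.
A structured family of clustering and tree construction methods.
\emph{Adv. Appl. Math.}, 27:705--732, 2001.

\bibitem{CKMM19}
V.~Cohen-Addad, V.~Kanade, F.~Mallmann-Trenn, and C.~Mathieu.
Hierarchical clustering: Objective functions and algorithms.
\emph{J. ACM}, 66(4), Article 26, 2019.

\bibitem{Das16}
S.~Dasgupta.
A cost function for similarity-based hierarchical clustering.
In \emph{Proc. 48th ACM STOC}, pages 118--127, 2016.

\bibitem{DGKT25}
M.~Dreveton, M.~Grossglauser, D.~Kuroda, and P.~Thiran.
Hierarchical linkage clustering beyond binary trees and ultrametrics.
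arXiv:2511.18056, 2025.

\bibitem{Har53}
F.~Harary.
On the notion of balance of a signed graph.
\emph{Michigan Math. J.}, 2:143--146, 1953.

\bibitem{WW18}
D.~Wang and Y.~Wang.
An improved cost function for hierarchical cluster trees.
arXiv:1812.02715, 2018.

\end{thebibliography}

\appendix

\section{Missing details from Section \ref{sec:algorithms}}
\label{app:cubic}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
There are at most $n$ calls to \Bipart, so we may spend $O(n^2)$ time on each. This covers listing the candidates and marking $S$ in an array for constant-time membership tests. Two operations remain.

\medskip\noindent\emph{Finding $\Delta$.}
Call $k\in S\setminus\{i,j\}$ a \emph{witness} for an edge $(i,j)$ within $S$ if $w_{ij}\ge\max\{w_{ik},w_{jk}\}$. Then $s$ is the least weight of an edge that has a witness, and such an edge together with a witness can serve as $\Delta$.

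Number the vertices $1,\dots,n$, and keep a pointer for each edge, initially at $1$. In the call on $S$, advance the pointer of each edge within $S$ until it is at a witness or has passed $n$. The sets containing both $i$ and $j$ on which the procedure is called form a decreasing chain. So a vertex that the pointer of $(i,j)$ has passed never becomes a witness later. All advances together take $O(n^3)$ time, and the remaining work is $O(n^2)$ per call.

\medskip\noindent\emph{Testing the candidates.}
At the start, for each $i\in V$, sort the other vertices $j$ by increasing $w_{ij}$. This takes $O(n^2\log n)$ time in total. In the call on $S$, make copies of these lists restricted to $S$, in $O(n^2)$ time.

The test in the proof of Theorem~\ref{thm:main} can now be carried out for a candidate $(A,B)$ in $O(m|B|)$ time. Each $i\in B$ is handled directly in $O(m)$ time. For $i\in A$, the largest weight from $i$ to $B$ is found in $O(|B|)$ time. The smallest weight from $i$ to $A\setminus\{i\}$ is found by reading the sorted list of $i$ until a vertex of $A$ appears or the list ends, which takes at most $|B|+1$ steps.

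For each of the three vertices $a\in\Delta$, the components of $H_a$ are disjoint, so testing all of them takes $O(m^2)$ time. The candidate from \textsf{(Step-1)} also takes $O(m^2)$ time. The total over all calls is therefore $O(n^3)$.
\end{proof}

\end{document}
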